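\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\J{\mathbb{J}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}
\def\eqd{\overset{d}{=}}
\newcommand{\PP}[1]{\P\left({#1}\right)}
\newcommand{\EE}[1]{\E\left[{#1}\right]}
\newcommand{\di}{\,\textrm{d}}
\DeclareMathOperator{\Var}{Var}

\title{Persistence probabilities of non-colliding (integrated) fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the probability that $k$ independent fractional Brownian motions, or their integrals, keep their order on a long one-sided or two-sided time interval. If $a$ is the index of self-similarity, the persistence exponent is asymptotic to a constant times $k^{(2a+3)/(2a+1)}$. The conditioned paths have a limiting density proportional to $(1-x^2)^a$, which is Wigner's semicircle only for Brownian motion. The method also treats thin wedges and refutes a formula of Jeon, Chechkin and Metzler for every Hurst parameter $H\neq1/2$. All exponents carry over to (integrated) sums of stationary Gaussian sequences with regularly varying variance.
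\end{abstract}

\section{Introduction}

A persistence problem asks how unlikely it is that a stochastic process remains in a prescribed region for a long time. Here the region is given by an ordering. For independent copies $Z_1,\dots,Z_k$ of a real process $Z$ with $Z(0)=0$ and for $z_1<\dots<z_k$, we consider
\[
\PP{z_1+Z_1(x)\le\dots\le z_k+Z_k(x)\ :\ 0\le x\le N},\quad N\to\infty,
\]
and its two-sided version, in which $|x|\le N$. If such a probability equals $N^{-\theta+o(1)}$, then $\theta$ is called the persistence exponent. For $k=2$ and Gaussian $Z$, this is the classical problem surveyed in \cite{BMS} and \cite{AS}.

For Brownian motion, the determinant formula of \cite{KM} gives Fisher's exponent $k(k-1)/4$ for ``vicious walkers'' \cite{Fisher}, which is shared by random walks \cite{DW}. Brownian paths conditioned never to collide are the eigenvalues of a Hermitian Brownian motion \cite{Dyson,Grabiner}, so they obey the semicircle law. These facts rest on the Markov property and the reflection principle. Our aim is to find what replaces them for fractional Brownian motion (FBM) and integrated fractional Brownian motion (IFBM).

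For these processes, much work has been devoted to $k=2$. The exponents of FBM are $1-H$ in the one-sided and $1$ in the two-sided case \cite{M99}; see \cite{Moench} for recent sharp asymptotics. The two-sided exponent of IFBM is $1-H$ \cite{M17}, and Aurzada and Buck \cite{AB} obtained both two-sided exponents in discrete time. The one-sided exponent of IFBM is known only for $H=1/2$ \cite{Sinai}; see \cite{AK,M25}. For $k\ge3$ and $H\ne1/2$, we know of no rigorous determination of the exponents or of their growth. Three paths correspond to a planar process in a wedge. For FBM in a wedge of angle $\alpha$, Jeon, Chechkin and Metzler \cite{JCM} proposed the exponent
\begin{equation}\label{eq:JCM}
\pi(1-H)/\alpha .
\end{equation}
This is correct for $H=1/2$ and for $\alpha\in\{\pi/2,\pi\}$. It suggests that memory only multiplies the Brownian exponents by $2(1-H)$. We will see that memory changes their order of magnitude.

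Let $W_H$ be a FBM with $0<H<1$, that is, a centered Gaussian process on $\R$ with $W_H(0)=0$ and $\E(W_H(x)-W_H(x'))^2=|x-x'|^{2H}$. From now on, either
\[
Z=W_H,\quad a=H,\qquad\text{or}\qquad Z(x)=\int_0^xW_H(s)\di s,\quad a=H+1 .
\]
Write $\mathbf Z=(Z_1,\dots,Z_k)$, $\J_1=[0,\infty)$ and $\J_2=\R$. By a \emph{cone} we mean a closed convex cone $K\subseteq\R^k$ with non-empty interior. Proposition~\ref{prop:exist} shows that, for $r\in\{1,2\}$ and every interior point $z$ of $K$,
\begin{equation}\label{eq:theta}
\PP{z+\mathbf Z(x)\in K\ :\ x\in\J_r,\ |x|\le N}=N^{-\theta_r(K)+o(1)} .
\end{equation}

Our first result holds for a larger class of processes. Let $U$ be a stationary centered Gaussian field on $\R^d$ with values in $\R^r$ and covariance function $(2\pi)^{-d}\int e^{i\lambda\cdot t}f(\lambda)\di\lambda$. We assume that, for some $a>0$,
\begin{equation}\label{eq:A}
f\text{ is continuous and positive definite, and }\lim_{|\lambda|\to\infty}|\lambda|^{2a+d}f(\lambda)=\mathrm{Id}.
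\end{equation}
Up to a constant factor, the Lamperti transforms $e^{-at}Z(e^t)$ and $e^{-at}(Z(e^t),Z(-e^t))$ satisfy \eqref{eq:A}, and these transforms preserve order. We regard $U$ as a real field on $\R^d\times\{1,\dots,r\}$ with covariance $\Sigma(s,t)$. For $T\ge1$, we put $D=D_T:=[0,T]^d\times\{1,\dots,r\}$, a set of volume $|D|=rT^d$. Further, let
\[
\beta:=\frac da,\qquad\gamma:=\frac{2+3\beta}{2+\beta},\qquad L_k:=k^{\beta/(2+\beta)},
\]
and let $y\colon[0,1]\to[-1,1]$ be the quantile function of the probability density
\[
\omega(x):=c_\beta^{-1}(1-x^2)^{a/d},\qquad |x|\le1 .
\]

\begin{thm}\label{thm:shape}
Assume \eqref{eq:A}, and let $d=1$ or $a\le1$. Then the equation
\begin{equation}\label{eq:R}
R(t)=\int_D\Sigma(t,s)R(s)^{-1-\beta}\di s,\qquad t\in D,
\end{equation}
has a unique positive continuous solution. There is $A\in(0,\infty)$, depending only on $a$ and $d$, such that the events $O_k:=\{U_1\le\dots\le U_k\text{ on }D\}$ satisfy, as $k\to\infty$,
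\begin{equation}\label{eq:free}
-\log\PP{O_k}\sim\frac{A^2}{2\gamma}\,k^\gamma\int_DR^{-\beta}
\end{equation}
and
\begin{equation}\label{eq:shape}
\E\Big[\frac1k\sum_{i=1}^k\sup_{t\in D}\Big|\frac{U_i(t)}{L_k}-A\,R(t)\,y(i/k)\Big|^2\ \Big|\ O_k\Big]\to0 .
\end{equation}
\end{thm}

Thus, at every time, the empirical distribution of the conditioned paths approaches a dilation of $\omega$. Its shape depends only on the roughness of the paths, while the memory enters through the radius. For comparison, the eigenvalues of a symmetric matrix of FBMs with $H>1/2$ obey the semicircle law \cite{PPP}, so they do not describe conditioned FBMs.

Our main result concerns the exponents of the Weyl chamber $\mathcal W_k:=\{z_1\le\dots\le z_k\}$ and of the wedge $\mathcal V_\alpha:=\{|z_2|\le z_1\tan(\alpha/2)\}$. Here $d=1$. Let
\[
\sigma_1^2:=\Gamma(-a)^2/\pi,\qquad\sigma_2^2:=(1+\cos\pi a)\,\sigma_1^2,
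\]
and let $\kappa_1$ be the small ball constant, given by $\log\P(\sup_{[0,1]}|U|\le\eps/2)\sim-\kappa_1\eps^{-1/a}$ for a real process satisfying \eqref{eq:A}.

\begin{thm}\label{thm:main}
Let $Z$ be a FBM or an IFBM and $r\in\{1,2\}$. Then
\begin{align*}
\theta_r(\mathcal W_k)&\sim r\,\sigma_r^{-2/(2a+1)}\,\frac{A^2}{2\gamma}\ k^{(2a+3)/(2a+1)},&&k\to\infty,\\
\theta_r(\mathcal V_\alpha)&\sim r\,\sigma_r^{-2/(2a+1)}\Big(a+\frac12\Big)\Big(\frac{\kappa_1}a\Big)^{2a/(2a+1)}\alpha^{-2/(2a+1)},&&\alpha\to0 .
\end{align*}
In particular, for every $H\ne1/2$, formula \eqref{eq:JCM} fails for all small $\alpha$.
\end{thm}

In both limits, the ratio $\theta_2/\theta_1$ tends to $2(1+\cos\pi a)^{-1/(2a+1)}$. For Brownian motion, $A^2=2$ and $\kappa_1=\pi^2/2$, which gives $k^2/4$ and $\pi/(2\alpha)$. In general, we obtain $A$ as a limit of small ball constants but not in closed form. The exponents for fixed $k$ remain open.

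Finally, we pass to the discrete-time processes of \cite{AB}. Let $(\xi_n)_{n\in\Z}$ be a stationary centered Gaussian sequence, and define $S_0=I_0=0$, $S_n-S_{n-1}=\xi_n$ and $I_n-I_{n-1}=(S_n+S_{n-1})/2$. Suppose that
\begin{equation}\label{eq:var}
\E S_n^2\sim n^{2H}\ell(n),\quad n\to\infty,
\end{equation}
with $\ell$ slowly varying. Put $X=S$ if $Z$ is a FBM and $X=I$ if $Z$ is an IFBM.

\begin{thm}\label{thm:discrete}
Assume \eqref{eq:var}, and let $\mathbf X$ consist of $k$ independent copies of $X$. Then, for every cone $K\subseteq\R^k$ and $r\in\{1,2\}$,
\[
\PP{\mathbf X_n\in K\ :\ n\in\J_r,\ |n|\le N}=N^{-\theta_r(K)+o(1)} .
\]
\end{thm}

For a half-line $K$, this includes one-sided integrated sums. Together with \cite{M17}, it also gives Theorem~2 of \cite{AB} under \eqref{eq:var} alone. Unlike in the continuity results of \cite{DM}, no sign condition on the correlations is needed.

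Let us explain the mechanism and its origins. Spreading $k$ paths over a width $L$ costs about $kL^2$ on the logarithmic scale. Keeping each path between its neighbors costs about $k(L/k)^{-\beta}$, and the two costs balance at $L=L_k$. The second term is the steric repulsion predicted by Helfrich \cite{Helfrich} for stacks of elastic membranes, which are the case $d=2$, $a=1$. Proposition~\ref{prop:stack} and \eqref{eq:kappa} prove his law with a universal constant. For Brownian paths, the variational problem behind Theorem~\ref{thm:shape} appears in \cite{Matytsin}. For one FBM, a balance between a shift and a small ball is used in \cite{AL} to treat parabolic domains. The existence of $\kappa_1$ for $d=1$ goes back to \cite{LL,LS}. The main new step is a convexity argument which shows that rough random neighbors confine a group of paths at least as strongly as flat walls do.

Section 2 provides Gaussian tools and the estimates for a fixed number of ordered paths between two walls. Theorems~\ref{thm:shape}, \ref{thm:main} and \ref{thm:discrete} are proved in Sections 3, 4 and 5, respectively.

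\section{Preliminaries}

The letters $c,C$ denote positive constants that may change from line to line. All Gaussian fields are centered, and the summands in a decomposition of a field are independent. We write $X\preceq X'$ if $X'\eqd X+Y$ for some Gaussian $Y$, that is, if the covariances are ordered as quadratic forms.

We use the following facts; see \cite{Lifshits} and \cite{Royen}. Gaussian measures are log-concave. For symmetric convex sets $B,B'$, one has Anderson's inequality $\PP{X+h\in B}\le\PP{X\in B}$ and the correlation inequality $\PP{X\in B\cap B'}\ge\PP{X\in B}\PP{X\in B'}$.

Let $\|\cdot\|$ be the norm of the reproducing kernel Hilbert space (RKHS) of $X$. For $h$ in this space, the law of $X+h$ has density $\exp(\hat h(X)-\|h\|^2/2)$ with respect to the law of $X$. If $X=U$ on $D$ and $h=\Sigma\rho:=\int_D\Sigma(\cdot,s)\rho(s)\di s$, then $\hat h(U)=\int_D\rho U$ and $\langle h,g\rangle=\int_D\rho g$. The lower bound in Proposition~1.6 of \cite{AD}, also stated in Proposition~3 of \cite{AB}, can be written as
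\begin{equation}\label{eq:com}
\Big|\sqrt{-\log\PP{X+h\in B}}-\sqrt{-\log\PP{X\in B}}\Big|\le\|h\|/\sqrt2 .
\end{equation}
Here $B$ is any measurable set with $\PP{X\in B}>0$. The conditional mean $m:=\EE{X\mid X\in B}$ lies in the RKHS, and $\EE{\hat m(X)\mid X\in B}=\|m\|^2$. Hence Jensen's inequality gives, for every continuous affine functional $\Xi$,
\begin{equation}\label{eq:center}
\EE{\mathbf 1_B(X+m)\,e^{\Xi(X+m)}}\ge\PP{X\in B}\,e^{\Xi(m)+\|m\|^2/2}.
\end{equation}

For $\mu\ge1$, let $M^\mu$ be the real Mat\'ern field with spectral density $g_\mu(\lambda):=(\mu^2+|\lambda|^2)^{-a-d/2}$, and let $M:=M^1$. Then $M^\mu\eqd\mu^{-a}M(\mu\,\cdot)$ and $M^\mu\preceq M$. By Lemma~3 in \cite{VZ}, $\P(\sup_{[0,1]^d}|M|\le\eps)\ge\exp(-C\eps^{-\beta})$. For large $\eps$, this is clear from the Gaussian tail of the supremum. Scaling and the correlation inequality give, for all $\eps>0$,
\begin{equation}\label{eq:ball}
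-\log\P\big(\sup\nolimits_Q|M^\mu|\le\eps\big)\le CJ\mu^{-d}\eps^{-\beta}
\end{equation}
whenever $Q$ is covered by $J$ cubes of side $1/\mu$.

Under \eqref{eq:A}, we have $cg_1\mathrm{Id}\le f\le Cg_1\mathrm{Id}$. So the RKHS of $U$ on $D$ consists of the restrictions of Sobolev functions of order $a+d/2$. It contains all smooth functions, and $\|1\|^2\le C|D|$. Its unit ball is uniformly H\"older of each order less than $\min(a,1)$.

The first lemma decouples distant sets, uniformly in the number of copies.

\begin{lem}\label{lem:dec}
Assume \eqref{eq:A} and let $p>1$. There is $\Delta>0$ with the following property. If finitely many events $B_j$ are determined by $U_1,\dots,U_k$ on subsets of $\R^d$ at mutual distance at least $\Delta$, then $\P(\bigcap_jB_j)\le\prod_j\PP{B_j}^{1/p}$.
\end{lem}

\begin{proof}
Take an even Schwartz probability density $\psi$ whose Fourier transform is supported in the open unit ball. Let $\tilde f$ be the convolution of $f$ with $\Delta^d\psi(\Delta\,\cdot)$. The function $f/g_1$ is bounded and uniformly continuous, and $g_1(\lambda-x)/g_1(\lambda)$ lies between $(1+|x|)^{-2a-d}$ and $(1+|x|)^{2a+d}$. So $p^{-1/2}f\le\tilde f\le p^{1/2}f$ for large $\Delta$. The covariance function of $\tilde f$ vanishes at distances at least $\Delta$. Hence $\Var(\sum_j\zeta_j)\le p\sum_j\Var\zeta_j$ whenever $\zeta_j$ is a linear combination of values of $U_1,\dots,U_k$ on the $j$-th set.

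Theorem~1 in \cite{CDP} states that $\E\prod_jF_j(Y_j)\le\prod_j(\E F_j(Y_j)^p)^{1/p}$ for $F_j\ge0$ and jointly Gaussian vectors $Y_j$ whose joint covariance matrix is at most $p$ times its block diagonal part. This proves the claim for cylinder events, and the general case follows by approximation.
\end{proof}

Next, we identify the exponents \eqref{eq:theta} as exponential rates. Put
\[
\phi(x):=(1-\cos x,\ \sin x)\quad\text{or}\quad\phi(x):=|x|^{-1}(x-\sin x,\ 1-\cos x)
\]
for FBM and IFBM, respectively. We multiply $Z$ by a constant so that, with a planar Brownian motion $W$,
\begin{equation}\label{eq:rep}
Z(x)=\pi^{-1/2}|x|^{a-H}\int_0^\infty v^{-H-1/2}\phi(xv)\cdot\di W(v).
\end{equation}

\begin{prop}\label{prop:exist}
Let $U$ be the Lamperti transform of $Z$ with $r$ components. It satisfies \eqref{eq:A}, and $\Sigma(t,\cdot)$ is integrable with integral $\sigma_r^2$. For every cone $K$, the limit
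\[
\theta_r(K):=\lim_{T\to\infty}-T^{-1}\log q(T),\qquad q(T):=\PP{(U_1,\dots,U_k)\in K\text{ on }D_T},
\]
exists, is finite and satisfies \eqref{eq:theta}. With $p,\Delta$ as in Lemma~\ref{lem:dec},
\begin{equation}\label{eq:sub}
\theta_r(K)\ge\frac{-\log q(T)}{p(T+\Delta)},\qquad T\ge1.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:rep}, $e^{-at}Z(\pm e^t)$ is a moving average with the integrable kernel $\pi^{-1/2}e^{-Ht}\phi(\pm e^t)$. One coordinate of $\phi$ is even and the other is odd. Up to sign, their contributions to $e^{-Ht}\phi(e^t)$ have the Fourier transforms $\Gamma(\zeta)\cos(\pi\zeta/2)$ and $\Gamma(\zeta)\sin(\pi\zeta/2)$, where $\zeta=-a+i\lambda$. For $r=2$, this gives
\[
f(\lambda)=\frac{|\Gamma(-a+i\lambda)|^2}{\pi}\begin{pmatrix}\cosh\pi\lambda&\cos\pi a\\ \cos\pi a&\cosh\pi\lambda\end{pmatrix},
\]
and for $r=1$ we take a diagonal entry. Stirling's formula yields \eqref{eq:A}, and the row sums of $f(0)$ equal $\sigma_r^2$.

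The cone contains a ball, so \eqref{eq:ball} and \eqref{eq:com} give $q(T)\ge e^{-CT}$. By Lemma~\ref{lem:dec}, $q(j(T+\Delta))\le q(T)^{j/p}$. Since $q$ is monotone, \eqref{eq:sub} holds for the lower limit. Letting $T\to\infty$ and $p\downarrow1$ shows that the limit exists.

The function $e^{-at}$ has bounded RKHS norm on $D_T$, so \eqref{eq:com} gives the upper bound in \eqref{eq:theta}. Conversely, with probability at least $q(T)-Ce^{-cT^2}$, the event defining $q(T)$ occurs and $|\mathbf Z|\le T$ on $[-1,1]$. Then $CTz+\mathbf Z(x)\in K$ for all $x\in\J_r$ with $|x|\le e^T$. By self-similarity, this gives the lower bound with $N=e^T(CT)^{-1/a}$.
\end{proof}

We now split $U$ into independent local pieces and a remainder that is cheap to confine. The second step of the proof is a version of the IMS localization from spectral theory \cite{CFKS}.

\begin{lem}\label{lem:split}
Assume \eqref{eq:A} and let $0<\delta<1/2$. Partition $D$ into congruent cubes $Q_1,\dots,Q_J$, and let $Q_j'$ be the concentric closed cubes of volume $(1-\delta)|Q_j|$. There are smooth functions $\chi_j$ with $\mathbf 1_{Q_j'}\le\chi_j\le\mathbf 1_{Q_j}$ such that, for all large $\mu$,
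\[
U\eqd(1-\delta)\sum_{j=1}^J\chi_jV_j+Y\quad\text{on }D .
\]
Here the $V_j$ are copies of $M^\mu$ and, with $C=C(a,d)$ and for all $\eps>0$,
\begin{equation}\label{eq:rest}
-\log\P\big(\sup\nolimits_D|Y|\le\eps\big)\le C|D|\Big((\delta+\delta^{\beta/2})\eps^{-\beta}+(\mu/\eps)^{d/(a+1)}\Big).
\end{equation}
If the $Q_j$ are the $r$ components of $D$, one can take $\chi_j=\mathbf 1_{Q_j}$ and a threshold for $\mu$ that does not depend on $T$.
\end{lem}

\begin{proof}
\emph{Step 1:} Let $\tilde g(\lambda):=(1+|\lambda|^2)^{-a-1-d/2}$. We have $f\le((1+\delta)g_1+C_\delta\tilde g)\mathrm{Id}$ by \eqref{eq:A}, and $g_1-g_\mu\le(a+d/2)\mu^2\tilde g$ by the mean value theorem. For large $\mu$, \eqref{eq:A} therefore gives
\[
0\le f-(1-\delta)g_\mu\mathrm{Id}\le(2\delta g_1+C\mu^2\tilde g)\,\mathrm{Id}.
\]
So $U$ is the sum of $\sqrt{1-\delta}$ times a vector of $r$ independent copies of $M^\mu$ and a remainder. This remainder satisfies \eqref{eq:rest}, by Anderson's inequality and by \eqref{eq:ball} for the indices $a$ and $a+1$. Splitting off a further multiple $\sqrt{\delta(1-\delta)}$ of $M^\mu$ in each component proves the last assertion.

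\emph{Step 2:} We work in one component. Choose smooth $\vartheta_j\colon\R^d\to[0,\pi/2]$, supported in the interior of $Q_j$ and equal to $\pi/2$ on $Q_j'$. Put $\chi_j:=\sin\vartheta_j$ and $\chi_0:=\cos\sum_j\vartheta_j$, so that $\sum_{j\ge0}\chi_j^2=1$. Let $\Lambda$ be the Fourier multiplier $g_\mu^{1/2}$. For a test function $\psi$, we have $\Var\int\psi M^\mu=\|\Lambda\psi\|_2^2$. Moreover,
\[
|g_\mu^{1/2}(\lambda)-g_\mu^{1/2}(\lambda')|\le g_\mu^{1/2}(\lambda')\big((1+|\lambda-\lambda'|/\mu)^{a+d/2}-1\big).
\]
Young's inequality thus gives $\|\Lambda(\chi_j\psi)-\chi_j\Lambda\psi\|_2\le C_j\mu^{-1}\|\Lambda\psi\|_2$. Hence, for large $\mu$, the covariance of $\sum_{j\ge0}\chi_jV_j$ lies between $1-\delta$ and $1+\delta$ times that of $M^\mu$. It follows that
\[
M^\mu\eqd\sqrt{1-\delta}\sum_{j\ge0}\chi_jV_j+Y',\qquad Y'\preceq\sqrt{2\delta}\,M .
\]
We add the multiples of $Y'$ and $\chi_0V_0$ to the remainder. Both satisfy \eqref{eq:rest} by \eqref{eq:ball}, because $D\setminus\bigcup_jQ_j'$ is covered by $2\delta|D|\mu^d$ cubes of side $1/\mu$ when $\mu$ is large.
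\end{proof}

Fix $n\ge1$. Let $X_1,\dots,X_n$ be independent copies of a continuous Gaussian field $X$ on a compact set $Q$, and put $X_0=X_{n+1}=0$. For a vector $s=(s_0,\dots,s_n)$ of continuous functions, let
\[
G(X,Q,s):=\PP{X_i-X_{i+1}\le s_i\text{ on }Q\ :\ 0\le i\le n},\qquad\bar s:=s_0+\dots+s_n .
\]
This is the probability that the fields $X_i+s_0+\dots+s_{i-1}$ are ordered between the walls $0$ and $\bar s$. We call $\bar s$ the \emph{width}. We need three properties.
\begin{enumerate}
\item[(G1)] $\log G$ is increasing, concave and upper semicontinuous in $s$.
\item[(G2)] If $X'\preceq X$, then $G(X,Q,s)\le\sup G(X',Q,s')$, where $s'$ ranges over all vectors of width $\bar s$.
\item[(G3)] If $G(X,Q,s)>0$, there is $s'\ge0$ of width $\bar s$ with $G(X,Q,s')\ge G(X,Q,s)$.
\end{enumerate}
Property (G1) holds because the constraints are closed and jointly convex in $(X,s)$. For (G2), write $X=X'+Y$ and condition on the copies of $Y$. For (G3), apply \eqref{eq:center} with $\Xi=0$ and put $s_i':=s_i-m_i+m_{i+1}$, where $m_0=m_{n+1}=0$.

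Let $G^*(w,l)$ be the supremum of $G(M,[0,l]^d,s)$ over all $s$ whose width has average at most $w$, and let
\[
\Psi(w):=\liminf_{l\to\infty}-l^{-d}\log G^*(w,l).
\]
The next lemma says that flat walls are asymptotically optimal.

\begin{lem}\label{lem:flat}
The limit $\kappa_n:=\lim_{w\to0}w^\beta\Psi(w)$ exists in $(0,\infty)$. For $w,\eta>0$ and all large $l$, there is a constant vector $s\ge0$ with $\bar s=w$ and
\[
-\log G(M,[0,l]^d,s)\le(1+\eta)\kappa_nw^{-\beta}l^d .
\]
\end{lem}

\begin{proof}
By (G2) and scaling, $G^*(w,l)\le G^*(\mu^aw,\mu l)$ for $\mu\ge1$. So $w^\beta\Psi(w)$ increases as $w\downarrow0$. Its limit $\kappa_n$ is finite, as one sees by taking $s_i=w/(n+1)$ and using \eqref{eq:ball}.

Take $p,\Delta$ from Lemma~\ref{lem:dec} for $M$. Fix $l$ and $w'<w$, and put $b:=l+\Delta$ and $\Phi(s):=\log G(M,[0,l]^d,s)$. Let $l'$ be large and $J:=\lfloor l'/b\rfloor-1$. Consider a vector $s$ on $[0,l']^d$ whose width has average at most $w'$. By (G3), we may assume $s\ge0$. For each $u\in[0,b)^d$, Lemma~\ref{lem:dec} and stationarity give
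\[
\log G(M,[0,l']^d,s)\le\frac1p\sum_{j\in\{0,\dots,J-1\}^d}\Phi\big(s(\cdot+u+bj)\big).
\]
We average over $u$. By (G1) and Jensen's inequality, the result is at most
\[
\frac{J^d}p\,\Phi\Big((Jb)^{-d}\int_{[0,Jb]^d}s(\cdot+x)\di x\Big)\le\frac{J^d}p\,\Phi\Big((Jb)^{-d}\int_{[0,l']^d}s\Big),
\]
where the last step uses $s\ge0$. The argument on the right is a constant vector, and its width is at most $w$ for large $l'$. Letting $l'\to\infty$, we obtain
\[
\inf\{-\Phi(s):s\ge0\text{ constant},\ \bar s=w\}\le pb^d\,\Psi(w')\le pb^d\kappa_n(w')^{-\beta}.
\]
The left hand side is at least $-\log\PP{|M(0)|\le w}>0$, so $\kappa_n>0$. Taking $p$ close to $1$, $w'$ close to $w$ and $l$ large gives the second claim.
\end{proof}

\begin{prop}\label{prop:stack}
Assume \eqref{eq:A}, and let $v$ be positive and continuous on $D$. As $\eps\to0$,
\begin{equation}\label{eq:low}
-\log\PP{0\le U_1\le\dots\le U_n\le\eps v\text{ on }D}\le(1+o(1))\,\kappa_n\eps^{-\beta}\int_Dv^{-\beta}.
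\end{equation}
For constant $v$, this holds uniformly in $T\ge1$. Moreover, uniformly in $s$,
\begin{equation}\label{eq:up}
-\log G(U,D,s)\ge\kappa_n\eps^{-\beta}\Big(\int_D\Big((1+\beta)v^{-\beta}-\beta v^{-1-\beta}\,\frac{\bar s}\eps\Big)-o(1)\Big).
\end{equation}
\end{prop}

Taking $\bar s=\eps v$ in \eqref{eq:up} shows that \eqref{eq:low} is an asymptotic equality. Together with Anderson's inequality, this also shows that the two definitions of $\kappa_1$ agree.

\begin{proof}
We apply Lemma~\ref{lem:split} with $\mu:=(w/\eps)^{1/a}$, where $w>0$ is small and fixed. Then $\mu^dw^{-\beta}=\eps^{-\beta}$ and $(\mu/\eps)^{d/(a+1)}=w^{\beta/(a+1)}\eps^{-\beta}$.

\emph{Proof of \eqref{eq:low}:} Let $0<\eta<1$ and $\eta':=\eta\min v/(2n+2)$. Choose the partition so that $v_j:=\inf_{Q_j}v$ satisfies $\sum_j|Q_j|v_j^{-\beta}\le(1+\eta)\int_Dv^{-\beta}$. By \eqref{eq:rest}, we can fix $\delta$ and $w$ so small that
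\[
-n\log\P\big(\sup\nolimits_D|Y|\le\eta'\eps\big)\le\eta|D|\eps^{-\beta}.
\]
For small $\eps$, Lemma~\ref{lem:flat} and scaling give constant vectors $s^{(j)}\ge0$ of width $(1-\eta)\eps v_j$ with
\[
-\log G(M^\mu,Q_j,s^{(j)})\le(1+\eta)\kappa_n\big((1-\eta)\eps v_j\big)^{-\beta}|Q_j| .
\]
Put $s_i:=\sum_j\chi_js_i^{(j)}+2\eta'\eps$. Then $\bar s\le\eps v$ and
\[
G(U,D,s)\ge\P\big(\sup\nolimits_D|Y|\le\eta'\eps\big)^n\prod_jG(M^\mu,Q_j,s^{(j)}).
\]
The shifts $s_0+\dots+s_{i-1}$ have squared RKHS norm at most $C\eps^2|D|$. By \eqref{eq:com}, they can be removed at negligible cost. Letting $\eta\to0$ gives \eqref{eq:low}. For constant $v$, we use the last assertion of Lemma~\ref{lem:split}, and all estimates are uniform in $T$.

\emph{Proof of \eqref{eq:up}:} Let $\Xi$ denote the integral in \eqref{eq:up}. We may assume $G(U,D,s)>0$ and $\Xi\ge0$. Then $\bar s\ge0$ and $\Xi\le C$. Given $\delta$, choose the partition so that $v_j:=\sup_{Q_j}v$ satisfies $\sum_j|Q_j|v_j^{-\beta}\ge\int_Dv^{-\beta}-\delta$. Let $u_j$ be the least multiple of $\delta$ that exceeds the average of $\bar s/\eps$ over $Q_j'$, and let $l$ be the side of $Q_j'$. By (G2) and the independence of the $V_j$,
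\[
G(U,D,s)\le\prod_jG^*\big(wu_j/(1-\delta),\,\mu l\big).
\]
Only finitely many possible values of $u_j$ are at most $(1+1/\beta)\max v$. Choose first $w$ and then $\eps$ so small that, for these values,
\[
-\log G^*\big(wu_j/(1-\delta),\,\mu l\big)\ge(1-\delta)^{1+\beta}\kappa_n\eps^{-\beta}|Q_j'|\,u_j^{-\beta}.
\]
By convexity, we may replace $u_j^{-\beta}$ by $(1+\beta)v_j^{-\beta}-\beta v_j^{-1-\beta}u_j$. This expression is negative for all other values of $u_j$, so the resulting bound always holds. Summing over $j$ gives $-\log G(U,D,s)\ge\kappa_n\eps^{-\beta}(\Xi-C\delta)$, with $C$ independent of $\delta$ and $s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}

We first construct the limiting profile. Then we divide the $k$ fields into groups of size $n$ and apply Proposition~\ref{prop:stack} to each group. The two resulting bounds meet as $n\to\infty$. Note that $(k/L_k)^\beta=L_k^2$ and $kL_k^2=k^\gamma$.

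\subsection*{The profile}

Consider the strictly convex functional $\frac12\|h\|^2+\frac1\beta\int_Dh^{-\beta}$ on the non-negative elements of the RKHS. Balls of the RKHS are compact in the uniform norm, so there is a minimizer $R$ by Fatou's lemma. Comparing $R$ with $R+\eps$ gives $\int_DR^{-1-\beta}\le\langle R,1\rangle<\infty$.

Since $d=1$ or $a\le1$, we have $\min(a,1)(1+\beta)>d$. By H\"older continuity, a zero of $R$ would make this integral infinite. Thus $R>0$, and \eqref{eq:R} is its Euler--Lagrange equation. Any positive continuous solution of \eqref{eq:R} is a critical point and therefore equals $R$. We have
\begin{equation}\label{eq:E}
\langle R,g\rangle=\int_DR^{-1-\beta}g,\qquad\cE:=\|R\|^2=\int_DR^{-\beta}.
\end{equation}

For $\kappa>0$, put
\[
A(\kappa):=\big(2(1+\beta)\kappa c_\beta^{-\beta}\big)^{1/(2+\beta)},\qquad y_\kappa:=A(\kappa)\,y,\qquad\Pi:=\beta\kappa\,(y_\kappa')^{-1-\beta}.
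\]
From $y'=1/\omega(y)$, we get $2(1+\beta)\kappa(y_\kappa')^{-\beta}=A(\kappa)^2-y_\kappa^2$. Hence $\Pi(0)=\Pi(1)=0$ and $\Pi'=-y_\kappa$. Integration by parts and the same identity yield
\begin{equation}\label{eq:virial}
\int_0^1y_\kappa^2=\beta\kappa\int_0^1(y_\kappa')^{-\beta},\qquad\Big(\frac12+\frac1\beta\Big)\int_0^1y_\kappa^2=\frac{A(\kappa)^2}{2\gamma}.
\end{equation}
Finally, $\Pi(q)\ge c\min(q,1-q)$, so that
\begin{equation}\label{eq:edge}
y_\kappa'(q)\le C\min(q,1-q)^{-1/(1+\beta)},\qquad\text{while}\quad L_kk^{-\beta/(1+\beta)}\to0 .
\end{equation}

\subsection*{Lower bound}

Fix $n$ and take $\kappa=\kappa_n^+:=\kappa_n/n^{1+\beta}$. By monotonicity in $k$, it suffices to treat $k=Jn$. For later use, let $\rho,v$ be any positive continuous functions on $D$, and let $h:=\Sigma\rho$. Put $x_j:=L_ky_\kappa(j/J)$ and $\eps_j:=x_{j+1}-x_j$. By \eqref{eq:edge}, $\max_j\eps_j\to0$. Let $B$ be the event that
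\[
x_jh\le U_{jn+1}\le\dots\le U_{jn+n}\le x_jh+\eps_jv\quad\text{on }D,\qquad0\le j<J .
\]
On $B$, all $k$ fields are ordered at every point where $h\ge v$. The Cameron--Martin formula and \eqref{eq:low} give
\[
-\log\PP B\le\sum_j\Big(\frac n2x_j^2\|h\|^2+n|x_j|\eps_j\int_D\rho v+(1+o(1))\kappa_n\eps_j^{-\beta}\int_Dv^{-\beta}\Big).
\]
By Jensen's inequality, $\sum_j\eps_j^{-\beta}\le J^{1+\beta}L_k^{-\beta}\int_0^1(y_\kappa')^{-\beta}$. Using \eqref{eq:virial}, we obtain
\begin{equation}\label{eq:B}
-\log\PP B\le(1+o(1))k^\gamma\Big(\frac{\|h\|^2}2+\frac1\beta\int_Dv^{-\beta}\Big)\int_0^1y_\kappa^2+CL_k^2\int_D\rho v .
\end{equation}
The choice $\rho=R^{-1-\beta}$, $v=h=R$ yields
\begin{equation}\label{eq:lower}
\limsup_{k\to\infty}-k^{-\gamma}\log\PP{O_k}\le\cE\,A(\kappa_n^+)^2/(2\gamma).
\end{equation}

\subsection*{Upper bound}

Now let $n':=n+1$ and $\kappa=\kappa_n^-:=\kappa_n/(n')^{1+\beta}$. For $1\le i\le k-n'$, put $\eps_i:=n'L_kk^{-1}y_\kappa'(i/k)$ and $\Pi_i:=\Pi(i/k)$. Put $\Pi_i:=0$ for all other $i$. Again $\max_i\eps_i\to0$ by \eqref{eq:edge}.

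For $g=(g_1,\dots,g_k)$, let $\Xi_i(g)$ be the right hand side of \eqref{eq:up} with $v=R$, $\eps=\eps_i$ and $\bar s=g_{i+n'}-g_i$. Explicitly, with $o(1)$ uniform in $i$,
\[
\Xi_i(g)=n'\kappa L_k^2\,y_\kappa'(i/k)^{-\beta}\big((1+\beta)\cE-o(1)\big)-kL_k\Pi_i\int_DR^{-1-\beta}(g_{i+n'}-g_i).
\]

Let $m_i:=\EE{U_i\mid O_k}$ and $\mathbf U:=(U_1,\dots,U_k)$. Fix a residue class modulo $n'$, and let $\Xi$ be the sum of the $\Xi_i$ over this class. Condition on the fields $U_i+m_i$ with $i$ in the class. The groups of $n$ fields between them are independent. By \eqref{eq:up}, the group following $i$ is ordered between its two neighbors with probability at most $\exp(-\Xi_i(\mathbf U+m))$. Consequently,
\[
\E\big[\mathbf 1_{\{\mathbf U+m\text{ is ordered on }D\}}\,e^{\Xi(\mathbf U+m)}\big]\le1 .
\]
We apply \eqref{eq:center} and average over the residue classes to get
\begin{equation}\label{eq:key}
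-\log\PP{O_k}\ge\frac12\sum_{i=1}^k\|m_i\|^2+\frac1{n'}\sum_{i=1}^{k-n'}\Xi_i(m).
\end{equation}

Put $\tilde y_i:=k(\Pi_{i-n'}-\Pi_i)/n'$. These numbers are bounded, and $\tilde y_i=y_\kappa(i/k)+o(1)$ uniformly for $n'<i\le k-n'$. By \eqref{eq:E} and summation by parts, the part of \eqref{eq:key} that is linear in $m$ equals $-L_k\sum_i\tilde y_i\langle R,m_i\rangle$. Completing the square and using \eqref{eq:virial}, we arrive at
\begin{equation}\label{eq:upper}
-k^{-\gamma}\log\PP{O_k}\ge\frac1{2k}\sum_{i=1}^k\Big\|\frac{m_i}{L_k}-\tilde y_iR\Big\|^2+\frac{\cE A(\kappa_n^-)^2}{2\gamma}-o(1).
\end{equation}

Comparing \eqref{eq:lower} and \eqref{eq:upper} gives $\sup_n\kappa_n^-\le\inf_n\kappa_n^+$. Since $\kappa_n^+/\kappa_n^-\to1$, the limit
\begin{equation}\label{eq:kappa}
\kappa_\infty:=\lim_{n\to\infty}\kappa_n/n^{1+\beta}\in[2^{-1-\beta}\kappa_1,\kappa_1]
\end{equation}
exists. This proves \eqref{eq:free} with $A:=A(\kappa_\infty)$.

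\subsection*{Limit shape}

By \eqref{eq:free} and \eqref{eq:upper}, for every $n$,
\[
\limsup_{k\to\infty}\frac1k\sum_{i=1}^k\Big\|\frac{m_i}{L_k}-A(\kappa_n^-)\,y(i/k)R\Big\|^2\le\frac\cE\gamma\big(A^2-A(\kappa_n^-)^2\big).
\]
The uniform norm is bounded by a multiple of the RKHS norm. Letting $n\to\infty$, we obtain \eqref{eq:shape} with $m_i$ in place of $U_i$.

It remains to control the fluctuations. Harg\'e's inequality \cite{Harge} states that $\EE{F(X-m)\mid X\in B}\le\E F(X)$ for a centered Gaussian vector $X$, a convex set $B$, $m=\EE{X\mid X\in B}$ and convex $F$. We apply it on finite sets that increase to a dense subset of $D$. This gives
\[
\E\big[\sup\nolimits_D|U_i-m_i|^2\bigm|O_k\big]\le\E\sup\nolimits_D|U|^2 .
\]
As $L_k\to\infty$, \eqref{eq:shape} follows. \qed

\section{Proof of Theorem~\ref{thm:main}}

Let $U$ be as in Proposition~\ref{prop:exist}, so that $\beta=1/a$. The main point is to interchange $T\to\infty$ with $k\to\infty$ or $\alpha\to0$. Put
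\[
R_\infty:=\sigma_r^{2/(2+\beta)},\qquad\tau:=2\tan(\alpha/2),\qquad x:=(\beta\kappa_1\tau^{-\beta})^{1/(2+\beta)}.
\]
Then $\kappa_1(\tau x)^{-\beta}=x^2/\beta$. As $\alpha\to0$, we have $\tau\sim\alpha$, $x\to\infty$ and $\tau x\to0$. The theorem is equivalent to
\begin{equation}\label{eq:goal}
\theta_r(\mathcal W_k)\sim rR_\infty^{-\beta}\frac{A^2}{2\gamma}k^\gamma,\qquad\theta_r(\mathcal V_\alpha)\sim rR_\infty^{-\beta}\Big(\frac12+\frac1\beta\Big)x^2 .
\end{equation}

\subsection*{Lower bound for the exponents}

Fix $T$, and let $R$ and $\cE=\cE_T$ be as in \eqref{eq:E}. For the wedge, condition on $U_1$ and apply \eqref{eq:up} with $n=1$, $s_0=s_1=\tau U_1/2$, $v=R$ and $\eps=\tau x$. This gives
\begin{align*}
\PP{|U_2|\le\tau U_1/2\text{ on }D}&\le\E\exp\Big(x\int_DR^{-1-\beta}U_1-\frac{1+\beta}\beta x^2\cE_T+o(x^2)\Big)\\
&=\exp\Big(-\Big(\frac12+\frac1\beta\Big)x^2\cE_T+o(x^2)\Big).
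\end{align*}
For the Weyl chamber, the corresponding estimate is \eqref{eq:free}. In \eqref{eq:sub}, $\Delta$ does not depend on the cone. So the lower bounds in \eqref{eq:goal} hold with $\cE_T/(p(T+\Delta))$ in place of $rR_\infty^{-\beta}$.

Let $\bar R$ be the average of $R$ over $D$. Jensen's inequality gives $\cE_T\ge|D|\bar R^{-\beta}$. The Cauchy--Schwarz inequality gives, as $T\to\infty$,
\[
(|D|\bar R)^2=\langle R,\Sigma1\rangle^2\le\cE_T\int_D\int_D\Sigma=\cE_T|D|(\sigma_r^2+o(1)).
\]
Eliminating $\bar R$, we get $\liminf_{T\to\infty}\cE_T/T\ge rR_\infty^{-\beta}$. It remains to let $T\to\infty$ and $p\downarrow1$.

\subsection*{Upper bound for the exponents}

Take the constant functions $\rho=R_\infty^{-1-\beta}$ and $v\in(0,R_\infty)$ on $D_T$, and let $h:=\Sigma\rho$. By Proposition~\ref{prop:exist}, $\|h\|^2\sim R_\infty^{-\beta}|D_T|$ as $T\to\infty$. Moreover, $h\ge v$ on $[T_0,T-T_0]\times\{1,\dots,r\}$ for some fixed $T_0$.

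The event $B$ in \eqref{eq:B} orders all $k$ paths on this set. Since $v$ is constant, \eqref{eq:B} is uniform in $T$. We divide it by $T$, let $T\to\infty$, and then let $k\to\infty$. Thus,
\[
\limsup_{k\to\infty}k^{-\gamma}\theta_r(\mathcal W_k)\le r\Big(\frac{R_\infty^{-\beta}}2+\frac{v^{-\beta}}\beta\Big)\int_0^1y_{\kappa_n^+}^2 .
\]
Letting $v\uparrow R_\infty$ and $n\to\infty$, and using \eqref{eq:virial}, gives the first claim in \eqref{eq:goal}.

For the wedge, consider the event that $|U_1-xh|\le1$ and $|U_2|\le\tau(xv-1)/2$ on $D_T$. It implies $(U_1,U_2)\in\mathcal V_\alpha$ wherever $h\ge v$. We use the Cameron--Martin formula and \eqref{eq:ball} for $U_1$, and Anderson's inequality and \eqref{eq:low} for $U_2$. Uniformly in $T$, the negative logarithm of the probability is at most
\[
\frac{x^2}2\|h\|^2+C(1+x)|D_T|+(1+o(1))\frac{x^2}\beta v^{-\beta}|D_T| .
\]
Dividing by $T$ and letting $T\to\infty$, $\alpha\to0$ and $v\uparrow R_\infty$ gives the second claim. \qed

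\section{Proof of Theorem~\ref{thm:discrete}}

We couple $X$ with $Z$ so that their difference is small on most scales. Then we compensate for this difference by one of a small number of cheap shifts. Write $\theta=\theta_r(K)$. All times $x$ belong to $\J_r$, and \emph{block} $j$ is the set $\{e^j\le|x|<e^{j+1}\}$. By monotonicity, it suffices to consider the blocks $0\le j<T$ for integers $T\to\infty$.

\subsection*{Coupling}

Let $F$ be the spectral measure of $(\xi_n)$, folded onto $[0,\pi]$. By the Tauberian theorem of \cite{DU}, \eqref{eq:var} implies $F([0,u])\sim cu^{2-2H}\ell(1/u)$ as $u\to0$. Put $\di\nu(u):=\di F(u)/(4\sin^2(u/2))$. Karamata's theorem \cite{BGT} gives $\nu([u,\pi])\sim cu^{-2H}\ell(1/u)$. Summing geometric series, we find
\[
\E X_nX_{n'}=|nn'|^{a-H}\int\phi_n\cdot\phi_{n'}\di\nu,\qquad n,n'\ne0,
\]
where $\phi_n(u)=\phi(nu)$ for $X=S$, and
\[
\phi_n(u)=\frac1{|n|}\Big(n-\frac{\sin nu}{2\tan(u/2)},\ \frac{1-\cos nu}{2\tan(u/2)}\Big)\quad\text{for }X=I .
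\]
Up to sign, the second kernel is a trapezoidal average of kernels of the first kind. So in both cases $|\phi_n(u)|\le\min(|n|u,2)$, and $|\phi_n(u)-\phi_{n'}(u)|\le C\min(|n-n'|u,1)$ if $1\le n/n'\le2e$.

We may take $\ell$ positive and continuous. By monotone rearrangement, $\nu$ is the image of a measure $cv^{-1-2H}\ell(1/v)\di v$ on $(0,1]$ under a non-decreasing map $u(v)$. We choose $c$ so that the two tails are equivalent at $0$. Then $u(v)\sim v$ by regular variation.

Let $[x]$ denote rounding towards zero. For $x$ in block $j$, put
\begin{align*}
\tilde Z(x)&:=\int_0^\infty(e^jv)^{-H}v^{-1/2}\,\phi(xv)\cdot\di W(v),\\
\tilde X(x)&:=\int_0^1(e^jv)^{-H}v^{-1/2}\Big(\frac{\ell(1/v)}{\ell(e^j)}\Big)^{1/2}\phi_{[x]}(u(v))\cdot\di W(v).
\end{align*}
Up to positive deterministic factors, these processes are versions of $Z(x)$ and $X_{[x]}$.

By Potter's bounds \cite{BGT}, both integrands are at most $Cv^{-1/2}e^{-c|j+\log v|}$ in norm. Hence the covariance of $Y:=\tilde X-\tilde Z$ between blocks $i$ and $j$ is at most $Ce^{-c|i-j|}$ in absolute value. By dominated convergence, $\Var Y(x)\to0$ as $|x|\to\infty$. For $x,x'$ of the same sign in block $j$, the increment bound gives
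\[
\E(Y(x)-Y(x'))^2\le C\big(e^{-j}(|x-x'|+|[x]-[x']|)\big)^H .
\]
From now on, $W,\tilde X,\tilde Z,Y$ denote vectors of $k$ independent copies. Let $\zeta_j$ be the supremum of $|Y|$ over block $j$. Dudley's entropy bound shows that $\E\zeta_j^2\to0$.

The variable $(\sum_{j_0\le j<T}\zeta_j^2)^{1/2}$ has mean $o(\sqrt T)$. It is the supremum of the Gaussian variables $\sum_{j_0\le j<T}c_j\cdot Y(x_j)$, where $x_j$ is in block $j$ and $\sum_j|c_j|^2\le1$. By Schur's test, their variances tend to zero as $j_0\to\infty$, uniformly in $T$. Fix $0<\eta<1$. By Gaussian concentration, there is $j_0$ such that, for large $T$,
\begin{equation}\label{eq:err}
\P\Big(\sum_{j_0\le j<T}\zeta_j^2>\eta^4T\Big)\le e^{-(\theta+1)T}.
\end{equation}

\subsection*{Compensating the error}

The coordinate of $\phi$ and $\phi_n$ that involves the cosine is non-negative. Let $\psi_j$ be the function equal to $v^{-1/2}$ on $(c_0e^{-j-1},c_0e^{-j}]$ in that coordinate and zero otherwise. The $\psi_j$ are orthonormal. Adding $\psi_j$ to the white noise of one copy increases the corresponding components of $\tilde X$ and $\tilde Z$ everywhere. If $c_0$ is small enough, the increase on block $j$ is at least some $c>0$ independent of $j$.

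Choose $z$ so that $K$ contains the unit ball around $z$. For $b=(b_j)_{0\le j<T}\ge0$, shift the $i$-th noise by $c^{-1}z_i\sum_jb_j\psi_j$. On block $j$, this moves into $K$ every value of $\tilde X$ or $\tilde Z$ that is within distance $b_j$ of $K$.

Suppose the distances to $K$ are bounded by numbers $\zeta_j'$ with $\sum_j(\zeta_j')^2\le2\eta^4T$. Then we can take $b_j:=\eta(1+\lfloor\zeta_j'/\eta\rfloor)$. We have $\sum_jb_j^2\le6\eta^2T$ and $\sum_j\lfloor\zeta_j'/\eta\rfloor\le2\eta^2T$. The number of possible vectors $b$ is therefore at most $\binom{T+\lfloor2\eta^2T\rfloor}{T}\le e^{C\eta T}$.

Fix one of the two processes and a set of blocks. Let $P$ be the probability that the process lies in $K$ on these blocks. Let $P'$ be the probability that its distances to $K$ there admit such bounds $\zeta_j'$. A union bound and \eqref{eq:com} give
\begin{equation}\label{eq:fix}
\sqrt{-\log P}\le\sqrt{-\log P'+C\eta T}+C\eta\sqrt T,
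\end{equation}
with $C$ independent of $\eta$ and $T$.

\subsection*{Upper bound}

Apply \eqref{eq:fix} to $\tilde Z$ and the blocks $j_0\le j<T$. Then $P=e^{-\theta T+o(T)}$ by Proposition~\ref{prop:exist}. By \eqref{eq:err}, the probability that $\tilde X\in K$ on all blocks $j<T$ is at most $P'+e^{-(\theta+1)T}$. Letting $\eta\to0$ shows that it is at most $e^{-\theta T+o(T)}$.

\subsection*{Lower bound}

Here we also have to control the first $j_0$ blocks. Let $V$ be the vector that lists the finitely many values of $\tilde X$ on these blocks. Let $E_T$ be the event that $\tilde Z\in K$ on all blocks $j<T$. The dilation of the noise that turns $\tilde Z$ into $\tilde Z(e^i\,\cdot)$ preserves its law. Let $V^{(i)}$ be the image of $V$ under this dilation. For integers $J,l\ge1$,
\[
\PP{E_{T+Jl}}\le J\,\PP{E_T,\ |V|^2\le\eta^4T}+\P\Big(\sum_{i=1}^J|V^{(il)}|^2>J\eta^4T\Big).
\]
The dilations converge weakly to zero in $L^2$. So, for $l$ large depending on $J$, the covariance matrix of $(V^{(il)})_{i\le J}$ has norm at most twice that of $V$. The last probability is then at most $C_Je^{-cJ\eta^4T}$, with $c$ independent of $J$. Choosing $J$ large, we get
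\[
\PP{E_T,\ |V|^2\le\eta^4T}\ge e^{-\theta T-o(T)}.
\]

Apply \eqref{eq:fix} to $\tilde X$ and all blocks $j<T$. Since $0\in K$, the last estimate and \eqref{eq:err} give $P'\ge e^{-\theta T-o(T)}$. Letting $\eta\to0$ yields $P\ge e^{-\theta T-o(T)}$. \qed

\begin{thebibliography}{99}
\small

\bibitem{AB} F. Aurzada and M. Buck. Persistence probabilities of two-sided (integrated) sums of correlated stationary Gaussian sequences. \emph{J. Stat. Phys.} 170 (2018), 784--799.

\bibitem{AD} F. Aurzada and S. Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 236--251.

\bibitem{AK} F. Aurzada and M. Kilian. Asymptotics of the persistence exponent of integrated fractional Brownian motion and fractionally integrated Brownian motion. arXiv:2007.01254.

\bibitem{AL} F. Aurzada and M. Lifshits. The first exit time of fractional Brownian motion from a parabolic domain. \emph{Theory Probab. Appl.} 64 (2019), 490--497.

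\bibitem{AS} F. Aurzada and T. Simon. Persistence probabilities and exponents. In \emph{L\'evy Matters V}, Lecture Notes in Math. 2149. Springer, 2015.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BMS} A. J. Bray, S. N. Majumdar and G. Schehr. Persistence and first-passage properties in nonequilibrium systems. \emph{Adv. Phys.} 62 (2013), 225--361.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015), 643--689.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{DU} G. Deligiannidis and S. Utev. Variance of partial sums of stationary sequences. \emph{Ann. Probab.} 41 (2013), 3606--3616.

\bibitem{DM} A. Dembo and S. Mukherjee. No zero-crossings for random polynomials and the heat equation. \emph{Ann. Probab.} 43 (2015), 85--118.

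\bibitem{DW} D. Denisov and V. Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{Dyson} F. J. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. \emph{J. Math. Phys.} 3 (1962), 1191--1198.

\bibitem{Fisher} M. E. Fisher. Walks, walls, wetting, and melting. \emph{J. Stat. Phys.} 34 (1984), 667--729.

\bibitem{Grabiner} D. J. Grabiner. Brownian motion in a Weyl chamber, non-colliding particles, and random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 35 (1999), 177--204.

\bibitem{Harge} G. Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130 (2004), 415--440.

\bibitem{Helfrich} W. Helfrich. Steric interaction of fluid membranes in multilayer systems. \emph{Z. Naturforsch. A} 33 (1978), 305--315.

\bibitem{JCM} J.-H. Jeon, A. V. Chechkin and R. Metzler. First passage behaviour of fractional Brownian motion in two-dimensional wedge domains. \emph{EPL} 94 (2011), 20008.

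\bibitem{KM} S. Karlin and J. McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{LL} W. V. Li and W. Linde. Existence of small ball constants for fractional Brownian motions. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 326 (1998), 1329--1334.

\bibitem{Lifshits} M. Lifshits. \emph{Gaussian Random Functions}. Kluwer, 1995.

\bibitem{LS} M. Lifshits and T. Simon. Small deviations for fractional stable processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 41 (2005), 725--752.

\bibitem{Matytsin} A. Matytsin. On the large-$N$ limit of the Itzykson--Zuber integral. \emph{Nuclear Phys. B} 411 (1994), 805--820.

\bibitem{M99} G. Molchan. Maximum of a fractional Brownian motion: probabilities of small values. \emph{Comm. Math. Phys.} 205 (1999), 97--111.

\bibitem{M17} G. Molchan. The inviscid Burgers equation with fractional Brownian initial data: the dimension of regular Lagrangian points. \emph{J. Stat. Phys.} 167 (2017), 1546--1554.

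\bibitem{M25} G. Molchan. Persistence probabilities for fractionally integrated fractional Brownian noise. arXiv:2509.10265.

\bibitem{Moench} C. M\"onch. Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374.

\bibitem{PPP} J. C. Pardo, J.-L. P\'erez and V. P\'erez-Abreu. A random matrix approximation for the non-commutative fractional Brownian motion. \emph{J. Theoret. Probab.} 29 (2016), 1581--1598.

\bibitem{Royen} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{Sinai} Ya. G. Sinai. Distribution of some functionals of the integral of a random walk. \emph{Theoret. and Math. Phys.} 90 (1992), 219--241.

\bibitem{VZ} A. van der Vaart and H. van Zanten. Information rates of nonparametric Gaussian process methods. \emph{J. Mach. Learn. Res.} 12 (2011), 2095--2119.

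\end{thebibliography}

\end{document}
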